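\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\kg}{k_{\rm g}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{A short proof of the Fourier formula for the geometric factors of an inclusion with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The far-field response of an insulating planar inclusion determines a sequence of complex numbers called its geometric factors. Choi, Helsing and Lim proved that, for a piecewise analytic inclusion, these numbers are the Fourier coefficients of a measure that records the curvature and the corner angles of the reflected boundary. We give a one-page proof under the same hypotheses. If $S$ is the Riemann mapping onto the reflected domain, then $e^{-Q}S'$ has positive real part for some polynomial $Q$, and the formula follows by taking the principal logarithm. No approximation of the boundary by polygons or chords is needed, nor any asymptotics at the corners.
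\end{abstract}

\section{Introduction}

Let $\Om\subset\RR^2\cong\CC$ be a bounded, simply connected Lipschitz domain with $0\in\Om$. When an insulator occupying $\Om$ is placed in a harmonic background potential $h$, the resulting potential $u$ solves
\begin{equation}
\begin{cases}
\Delta u=0 &\mbox{in }\RR^2\setminus\overline{\Om},\\
\p u/\p\nu=0 &\mbox{on }\p\Om,\\
u(z)-h(z)=O(|z|^{-1}) &\mbox{as }|z|\to\infty.
\end{cases}
\end{equation}
The expansion of $u-h$ at infinity is described by the generalized polarization tensors (GPTs) of $\Om$ \cite{AK}. Kang, Lee and Lim \cite{KLL} computed the exterior Riemann mapping of $\Om$ from the GPTs. Choi, Helsing and Lim \cite{CHL} reflected this mapping to obtain a conformal mapping $S$ of the unit disc $\DD$, and used the coefficients of $S$ to define the geometric factors $\sigma_k$. Their main result, \cite[Theorem 4.5]{CHL}, is the identity $\sigma_k=\widehat\Theta(k)$. Here $\Theta$ is a measure made of a curvature density and a point mass for each corner, so corners can be detected from far-field data.

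The proof in \cite{CHL} applies the Schwarz--Christoffel formula to inscribed polygons and passes to the limit. It uses the Carath\'eodory kernel theorem, Warschawski's asymptotics at a corner, estimates for the angles of the polygons, and a length--area argument for the convergence of their pre-vertices.

Classical function theory offers a shorter route. The numbers $\sigma_k/k$ are the Taylor coefficients of $\log S'$ (Lemma \ref{lem:log}). The identity is therefore the coefficient form of Paatero's representation for domains of bounded boundary rotation; see \cite{Paatero} and \cite[Section 3.5]{Pommerenke}. The difficulty in that representation is to show that $\arg S'$ is bounded and that its boundary values follow the tangent angle, which for smooth curves is Lindel\"of's theorem \cite{Lindelof}. The shortest earlier argument known to us works with the logarithms of the difference quotients
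\[
\frac{S(e^{\ii\tau}z)-S(z)}{(e^{\ii\tau}-1)z},\qquad \tau\to0;
\]
see \cite[Chapter 3]{Pommerenke}, and see \cite{GMR} for a quasiconformal alternative in the smooth case. One chooses a continuous argument for each family of boundary chords and bounds these arguments uniformly in $\tau$, also for chords that cut across a corner. One then identifies their limit, keeping track of multiples of $2\pi$.

This paper proves the theorem of \cite{CHL}, stated below as Theorem \ref{thm:main}, without any of these results or steps. The boundary argument of $S'$ jumps by less than $\pi$ at each corner, so it stays within $\pi/2$ of $\im Q$ for a single polynomial $Q$. By the Poisson formula, $e^{-Q}S'$ maps $\DD$ into the right half-plane. The principal logarithm then gives at once the bound on $\arg S'$ and its boundary values.

The ingredients are classical. Moving the values of a function into a sector by a zero-free holomorphic multiplier is a device from prediction theory and the theory of Toeplitz operators \cite{HS,Devinatz}. The convergence \eqref{eq:L1}, which we prove directly, is a case of the theorem of F.~Riesz that $S'\in H^1$ when the boundary is rectifiable \cite[Chapter 3]{Duren}. Our contribution is their combination into a proof of the identity, which we have not seen elsewhere.

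Section \ref{sec:factors} recalls the geometric factors and relates them to $\log S'$. Section \ref{sec:corner} defines $\Theta$ and proves the theorem, and Section \ref{sec:concl} concludes.

\section{Riemann mapping and geometric factors}\label{sec:factors}

\subsection{The reflected domain}

We work under the hypotheses of \cite[Section 4]{CHL}. The boundary $\p\Om$ is a Jordan curve made of finitely many regular $C^1$ arcs, each analytic and of bounded curvature in its interior. Consecutive arcs meet at external angles in $(-\pi,\pi)$. Since $\zeta\mapsto1/\zeta$ is conformal near $\p\Om$, the same holds for the boundary of the bounded domain
\[
\Om^r:=\{1/\zeta:\zeta\in\CC\setminus\overline\Om\}\cup\{0\}.
\]
Let $S:\DD\to\Om^r$ be the Riemann mapping with $S(0)=0$ and $S'(0)>0$, and write
\[
S(z)=\frac1C\sum_{k=1}^\infty b_kz^k,\qquad C>0,\quad b_1=1.
\]
The exterior Riemann mapping of $\Om$ is then $1/S(1/\zeta)$.

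\subsection{Geometric factors as Taylor coefficients}

\begin{definition}[\cite{CHL}]
The geometric factors $\sigma_k=\sigma_k[\Om]$ are given recursively by
\begin{equation}\label{eq:sigma}
\sigma_k=k(k+1)b_{k+1}-\sum_{j=1}^{k-1}(j+1)b_{j+1}\sigma_{k-j},\qquad k\ge1.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:log}
If $L$ is holomorphic in $\DD$ and $e^L=S'$, then $L(z)=L(0)+\sum_{k\ge1}\sigma_kz^k/k$.
\end{lemma}

\begin{proof}
Comparing coefficients in $zS''=S'\cdot zL'$ shows that the Taylor coefficients of $zL'$ satisfy the recursion \eqref{eq:sigma}.
\end{proof}

\section{Analysis of corner effects}\label{sec:corner}

\subsection{Generalized external angle and the boundary argument of $S'$}

Two standard facts are needed to define $\Theta$. By Carath\'eodory's extension theorem for Jordan domains, $S$ extends to a homeomorphism $\overline\DD\to\overline{\Om^r}$. By Schwarz reflection, $S$ continues holomorphically, with $S'\ne0$, across every point of $\p\DD$ whose image is interior to an analytic boundary arc. See \cite[Chapters 2 and 3]{Pommerenke} for both. Thus
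\[
\alpha(t):=S(e^{2\pi\ii t}),\qquad t\in\TT:=\RR/\mathbb{Z},
\]
parametrizes $\p\Om^r$ in the positive sense.

Let $t_1,\dots,t_M$, with $M\ge0$, be the parameters of the points where the arcs meet, and put $\TT_0=\TT\setminus\{t_1,\dots,t_M\}$. Let $\beta_l\pi$ be the signed angle from the incoming to the outgoing unit tangent at $\alpha(t_l)$, so that $|\beta_l|<1$. We allow $\beta_l=0$; the corners are the points with $\beta_l\neq0$. On $\TT_0$ the signed curvature $\kg$ is given by $\kg|\alpha'|=\im(\alpha''/\alpha')$.

The function $\alpha$ is continuous on $\TT$ and smooth on $\TT_0$, and $\int_\TT|\alpha'|\,dt$ is the finite length of $\p\Om^r$. Hence $\alpha$ is absolutely continuous. Since $\kg$ is bounded, $\kg|\alpha'|$ is integrable.

\begin{definition}[\cite{CHL}]
The generalized external angle of $\p\Om^r$ is $\pi\Theta$, where $\Theta$ is the finite real measure on $\TT$ given by
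\begin{equation}\label{eq:Theta}
\Theta(t)=\frac1\pi\kg(t)|\alpha'(t)|+\sum_{l=1}^M\beta_l\,\delta(t-t_l).
\end{equation}
\end{definition}

For a function or measure $f$ on $\TT$ we write $\widehat f(k)=\int_\TT f(t)e^{-2\pi\ii kt}\,dt$.

Like \cite{CHL}, we use the planar Gauss--Bonnet formula, or theorem of turning tangents \cite[Section 4-5]{doCarmo}: for a positively oriented, piecewise regular Jordan curve without cusps, the rotation of the tangent along the arcs and the external angles add up to $2\pi$. In our notation, $\Theta$ has total mass $2$. So there is a real function $\psi$ on $\TT$, unique up to an additive constant, with
\begin{equation}\label{eq:psi}
\psi'=\pi\Theta-2\pi
\end{equation}
in the sense of distributions. It is continuous on $\TT_0$ and jumps by $\beta_l\pi$ at $t_l$.

The direction of $\alpha'(t)=2\pi\ii e^{2\pi\ii t}S'(e^{2\pi\ii t})$ turns at the rate $\kg|\alpha'|$ on $\TT_0$ and through the angle $\beta_l\pi$ at $t_l$. The direction of $e^{2\pi\ii t}e^{\ii\psi(t)}$ does exactly the same. We can therefore fix the constant in $\psi$ so that
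\begin{equation}\label{eq:arg}
S'(e^{2\pi\ii t})=|S'(e^{2\pi\ii t})|\,e^{\ii\psi(t)}\ne0,\qquad t\in\TT_0.
\end{equation}

\subsection{Rotation of $S'$ into a half-plane}

\begin{lemma}\label{lem:poly}
There is a polynomial $Q$ such that
\begin{equation}\label{eq:Q}
\big|\psi(t)-\im Q(e^{2\pi\ii t})\big|<\frac\pi2,\qquad t\in\TT_0.
\end{equation}
\end{lemma}

\begin{proof}
Choose disjoint intervals centered at the $t_l$. Let $\eta$ vanish outside them and at their endpoints, and let it be linear on each half-interval with $\eta(t_l\pm)=\pm\beta_l\pi/2$. Then $\sup|\eta|<\pi/2$, and $\psi-\eta$ extends continuously to $\TT$. By the Weierstrass theorem there is a real trigonometric polynomial $q$ with $|\psi-\eta-q|<\pi/2-\sup|\eta|$. Take $Q(z)=\ii\,\widehat q(0)+2\ii\sum_{k\ge1}\widehat q(k)z^k$, for which $\im Q(e^{2\pi\ii t})=q(t)$.
\end{proof}

\begin{lemma}\label{lem:positive}
The function $G:=e^{-Q}S'$ satisfies $\re G>0$ in $\DD$.
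\end{lemma}

\begin{proof}
By \eqref{eq:arg} and \eqref{eq:Q}, $\re G(e^{2\pi\ii t})>0$ on $\TT_0$. The Poisson kernel $P_r$ is positive, so it suffices to show that $G$ is the Poisson integral of its boundary values.

Since $S$ is continuous on $\overline\DD$, we have $S(re^{2\pi\ii t})=(P_r*\alpha)(t)$. Differentiate in $t$. As $\alpha$ is absolutely continuous and $P_r$ is an approximate identity,
\begin{equation}\label{eq:L1}
2\pi\ii re^{2\pi\ii t}S'(re^{2\pi\ii t})=(P_r*\alpha')(t)\longrightarrow\alpha'(t)\quad\mbox{in }L^1(\TT)\mbox{ as }r\to1.
\end{equation}
Because $e^{-Q}$ is continuous on $\overline\DD$, it follows that $G(re^{2\pi\ii t})\to G(e^{2\pi\ii t})$ in $L^1(\TT)$. Now let $r\to1$ in the Poisson formula for $z\mapsto G(rz)$.
\end{proof}

\subsection{The Fourier formula}

\begin{theorem}[{\cite[Theorem 4.5]{CHL}}]\label{thm:main}
Let $\Om$ be a simply connected domain whose boundary is piecewise regular analytic with finitely many corners, as in Section \ref{sec:factors}. Then
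\[
\sigma_k[\Om]=\widehat\Theta(k)\qquad\mbox{for every }k\ge1.
\]
\end{theorem}

\begin{proof}
Let $\Log$ denote the principal logarithm and set $L:=Q+\Log G$. By Lemma \ref{lem:positive}, $L$ is holomorphic in $\DD$, $e^L=S'$, and $|\im L|\le\max_{\overline\DD}|Q|+\pi/2$.

For $t\in\TT_0$, \eqref{eq:arg} and \eqref{eq:Q} show that the principal argument of $G(e^{2\pi\ii t})$ is $\psi(t)-\im Q(e^{2\pi\ii t})$. As $G$ is continuous at that point, $\im L(re^{2\pi\ii t})\to\psi(t)$ when $r\to1$. Lemma \ref{lem:log} and bounded convergence now give, for $k\ge1$,
\[
\frac{\sigma_kr^k}{2\ii k}=\int_\TT\im L(re^{2\pi\ii t})\,e^{-2\pi\ii kt}\,dt\longrightarrow\widehat\psi(k)\quad\mbox{as }r\to1.
\]
Thus $\sigma_k=2\ii k\,\widehat\psi(k)$. By \eqref{eq:psi}, $2\pi\ii k\,\widehat\psi(k)=\pi\widehat\Theta(k)$, which proves the theorem.
\end{proof}

\begin{remark}
The boundary relation \eqref{eq:arg}, which is all that we take from the Gauss--Bonnet formula, does not by itself determine the $\sigma_k$. Suppose $M\ge2$ and put $a_l=e^{2\pi\ii t_l}$. For a suitable constant $c$, the function $c(z-a_1)^2/(z-a_2)^2$ is zero-free in $\DD$ and positive on $\p\DD\setminus\{a_1,a_2\}$. Multiplying $S'$ by it preserves \eqref{eq:arg} but changes the nonconstant coefficients of $\log S'$. Such hidden singularities at the corners are the analytic difficulty in the theorem, and \eqref{eq:L1} is what excludes them.
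\end{remark}

The corner criterion of \cite{CHL} follows from the usual averaging formula for the atoms of a measure.

\begin{cor}
As $N\to\infty$, the mean $\frac1N\sum_{k=1}^N\sigma_ke^{2\pi\ii kt}$ tends to $\beta_l$ if $t=t_l$, and to $0$ if $t\in\TT_0$. Moreover, $\sigma_k\to0$ if and only if $\p\Om$ has no corner.
\end{cor}

\begin{proof}
Theorem \ref{thm:main} and the Riemann--Lebesgue lemma give $\sigma_k=\sum_l\beta_le^{-2\pi\ii kt_l}+o(1)$. The mean of $e^{2\pi\ii k(t-t_l)}$ over $1\le k\le N$ equals $1$ if $t=t_l$ and tends to $0$ otherwise. Both assertions follow.
\end{proof}

\section{Conclusions}\label{sec:concl}

The Fourier formula of Choi, Helsing and Lim follows from the single inequality $\re(e^{-Q}S')>0$. Beyond the facts needed to define $\Theta$, the proof uses only the theorem of turning tangents, the Weierstrass approximation theorem and the Poisson formula. The hypothesis $|\beta_l|<1$ of \cite{CHL} is what makes the polynomial $Q$ exist. Cusps, which that hypothesis excludes, are covered by the classical representation in \cite[Section 3.5]{Pommerenke} but not by the present argument.

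\end{document}
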